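\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rk}{\mathcal R_k}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Potential and source from one passive measurement]
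{Recovering both the potential and the source of a random Schr\"odinger equation from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the time-harmonic Schr\"odinger equation in $\R^3$ with an unknown potential and an unknown microlocally isotropic Gaussian source of rough order $-m$. Liu and Ma proved that, for $2<m<3$, one sample of the passive far-field pattern determines the rough strength of the source. We prove that, for every real $m$, the same data determine the potential and the sample of the source itself. Uniqueness holds among all smooth compactly supported potentials and all compactly supported sources, provided that the true potential lies outside an explicit meagre set. The source may be arbitrarily small and lie deep inside the support of the potential. The terms of the high-frequency expansion that are linear in the potential then give only the data of the interior problem of tomography, for which uniqueness fails. We remove the ambiguity by means of a quadratic term. We also reconstruct the rough strength for every bounded short-range potential when $-1<m<7$, and for larger $m$ when the potential is smoother.
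\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

The subject of this paper is the scattering system
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta-k^2+V(x))\,u(x,k,\omega)=f(x,\omega), & x\in\R^3,\\[2pt]
\lim_{r\to\infty} r(\partial_r u-iku)=0, & r=|x|.
\end{cases}
\end{equation}
Here $k>0$ is the wavenumber, $V$ is a potential, $f$ is a random source, and $\omega$ is a point of a complete probability space $(\Omega,\mathscr F,\mathbb P)$. All potentials and sources are real-valued. We use the following source model from \cite{LPS,CHL,LM}.

\begin{defn}\label{def:migr}
A Gaussian random distribution $f$ on $\R^3$ is \emph{microlocally isotropic} (m.i.g.r.\ for short), with rough order $-m\in\R$ and rough strength $\mu$, if for some bounded domain $D_f$:
\begin{enumerate}
\item $\E f\in C_c^\infty(D_f)$, and $\supp f\subset D_f$ almost surely;
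\item the covariance operator $\mathfrak C_f$ is a classical pseudodifferential operator with principal symbol $\mu(x)|\xi|^{-m}$, where $0\le\mu\in C_c^\infty(D_f)$.
\end{enumerate}
We call the open set $O=\{\mu>0\}$ the \emph{source region}.
\end{defn}

For example, $\rho\,(I-\Delta)^{-m/4}\dot W$, with $\dot W$ white noise and $\rho\in C_c^\infty$, has rough order $-m$ and rough strength $\rho^2$.

The solution of \eqref{eq:main} behaves like $r^{-1}e^{ikr}u^\infty(\hat x,k,\omega)$ at infinity, where $\hat x=x/|x|$. No incident wave is used, so the far-field pattern $u^\infty$ is a passive measurement. The inverse problem posed in \cite{LM} is to pass from $u^\infty$ to $(f,V)$. The main theorem of \cite{LM} solves a part of it: if $2<m<3$ and
\begin{equation}\label{eq:LM}
V\in C^5(\R^3),\qquad \langle x\rangle^{3/2+\epsilon}V\in L^2,\qquad
\langle x\rangle^{1/2+\epsilon}\partial^\alpha V\in L^\infty\quad(|\alpha|\le2),
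\end{equation}
then $u^\infty(\cdot,\cdot,\omega)$ almost surely determines $\mu$. For the potential, \cite[Remark 1.2]{LM} proposes additional active measurements. Our main result shows that, for most smooth potentials, these are unnecessary. We write $\WF_A$ for the analytic wave front set.

\begin{thm}\label{thm:main}
Let $f$ be an m.i.g.r.\ distribution of any rough order, with source region $O\ne\emptyset$. There is an event $\Omega_0$ of probability one, depending only on $f$, with the following property. Let $\omega\in\Omega_0$, and let $V\in C_c^\infty(\R^3)$ satisfy at least one of the conditions
\begin{enumerate}
\item[(A)] some straight line meets $O$ and does not meet $\supp V$;
\item[(B)] the set $\WF_A(V)\cap(O\times\R^3)$ has positive Lebesgue measure.
\end{enumerate}
Suppose that $\widetilde V\in C_c^\infty(\R^3)$ and $\widetilde f\in\mathcal E'(\R^3)$ generate the same far-field pattern as $V$ and $f(\cdot,\omega)$ on some nonempty open subset of $\Sph\times\R_+$. Then
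\[
\widetilde V=V\qquad\text{and}\qquad \widetilde f=f(\cdot,\omega).
\]
\end{thm}

Nothing is assumed about the supports of $\widetilde V$ and $\widetilde f$ beyond compactness, and both may depend on $\omega$. Condition (A) holds whenever $O$ is not contained in the convex hull of $\supp V$. Condition (B) allows $O$ to be arbitrarily small and completely surrounded by the potential. For a generic potential, no condition on the position of the source remains.

\begin{cor}\label{cor:generic}
Let $B$ be an open ball and $\mathcal X$ the Fr\'echet space of smooth potentials supported in $\overline B$. There is a residual set $\mathcal G\subset\mathcal X$ such that the conclusion of Theorem~\ref{thm:main} holds for every $V\in\mathcal G$ and every m.i.g.r.\ source with $\mu\not\equiv0$.
\end{cor}

For the rough strength alone we need neither (A) nor (B), nor compact support of $V$. Call a measurable $V$ \emph{short-range} if $|V(x)|\le C\langle x\rangle^{-\rho}$ for some $\rho>1$. We put $\F h(\xi)=\int e^{-ix\cdot\xi}h(x)\dd x$.

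\begin{thm}\label{thm:mu}
Let $f$ be an m.i.g.r.\ distribution of rough order $-m$. Assume one of the following:
\begin{enumerate}
\item $V$ is short-range and $-1<m<7$;
\item $V$ is short-range and of class $C^r$ near $\overline{D_f}$ for an integer $r\ge1$, and $-1<m<7+2r$;
\item $V\in C_c^\infty(\R^3)$ and $m\in\R$.
\end{enumerate}
Fix a real, even, nonzero $\chi\in C_c^\infty(\R^3\setminus0)$, and put $g_j(\xi)=4\pi\chi(2^{-j}\xi)\,u^\infty(\hat\xi,|\xi|,\omega)$. Then almost surely, for all $\eta\in\R^3$,
\begin{equation}\label{eq:formula}
\F\mu(\eta)=\Big(\int\chi(\xi)^2|\xi|^{-m}\dd\xi\Big)^{-1}
\lim_{j\to\infty}2^{j(m-3)}\int\overline{g_j(\xi)}\,g_j(\xi+\eta)\dd\xi .
\end{equation}
If $\mu\not\equiv0$, then also $m=3-\lim_{j\to\infty}j^{-1}\log_2\|g_j\|_{L^2}^2$ almost surely.
\end{thm}

\begin{rem}
Under \eqref{eq:LM}, the Gagliardo--Nirenberg inequality
\[
\|V\|_{L^\infty}\le C\|V\|_{L^2}^{4/7}\|\nabla^2V\|_{L^\infty}^{3/7}+C\|V\|_{L^2}
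\]
on unit balls gives $|V(x)|\le C\langle x\rangle^{-15/14}$. So Theorem~\ref{thm:mu} contains the uniqueness theorem of \cite{LM}. For the potentials considered there, it enlarges the range $2<m<3$ to $-1<m<17$.
\end{rem}

\begin{rem}
One would like Theorem~\ref{thm:main} for every $V\in C_c^\infty$. We have not proved this, and we know of no counterexample. The case left open is that both (A) and (B) fail, as happens when $V$ is real analytic in $O$ and its support surrounds $O$. In that case we prove only that a second solution $\widetilde V\neq V$ must differ from $V$ in $O$ by a real analytic function which vanishes on no open subset of $O$; see Theorem~\ref{thm:det}. Thus uniqueness holds for \emph{every} $V\in C_c^\infty$ once $V$ is known near one point of $O$. Our proof of Theorem~\ref{thm:main} uses both the smoothness and the compact support of the potentials.
\end{rem}

\subsection{Discussion of the results and earlier work}

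The recovery of a rough strength from one sample goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS} and was developed in \cite{CHL}, in both cases for random potentials. Random sources in a homogeneous medium are treated in \cite{LHL,LLW}, and in a known inhomogeneous medium, from far-field statistics, in \cite{QXZ}. M\"uller and Hohage \cite{MH} determine an unknown potential from covariance data, which involve all samples. Alberti, Sanna and Santacesaria \cite{ASS} determine coefficients in a finite-dimensional class from one random input, which is known to the observer.

For deterministic sources, the joint recovery of a source and a medium from one passive measurement has been proved under structural assumptions on the unknowns \cite{LU,KL,CJLLT,CJLTZ}, in one dimension \cite{Fe}, and on closed manifolds under spectral assumptions \cite{FK}.

The papers closest to ours are \cite{LLM1,LLM2,LM}. They compare with the present one as follows.
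\begin{enumerate}
\item In \cite{LLM1} the source is of white noise type. One passive sample gives its variance, and the potential is found from active measurements.
\item In \cite{LLM2} both $f$ and $V$ are m.i.g.r., and the convex hulls of their supports are separated. One passive sample gives the strength of $f$, while that of $V$ again requires incident waves.
\item In \cite{LM} the potential is deterministic and the separation is removed. The passive data give $\mu$ for $2<m<3$, and $V$ is not recovered. Theorem~\ref{thm:mu} extends this result, and Theorem~\ref{thm:main} recovers $V$ and $f(\cdot,\omega)$ from the same data.
\end{enumerate}

The proof of Theorem~\ref{thm:main} has three steps. First, a sample of $f$ is singular in every direction at every point of $O$. In the time domain each singularity leaves $O$ along two opposite rays, and comparing the two eliminates the unknown source. What remains is the full high-frequency expansion of the scattering by $V$ along the lines through $O$. The two opposite rays are familiar from thermoacoustic tomography \cite{SU}, and probing a medium with the singularities of a single source is an idea of \cite{HLO}.

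Second, the leading term of the expansion shows that $q=V-\widetilde V$ integrates to zero over these lines. This is the interior problem of tomography, which has nonzero solutions $q\in C_c^\infty$ \cite[Section VI.4]{Nat}. Such solutions are analytic in $O$, and vanish identically if they vanish on an open subset of $O$; see \cite{CNDK,IM}. We need a stronger analyticity property. We derive it from Cauchy integrals along lines, in the spirit of the formula of Gelfand and Graev \cite{GG}.

Third, the term of order $k^{-3}$ is quadratic in the potential. It says that a weighted X-ray transform of $V+\widetilde V$ vanishes, with a weight that depends only on $q$. By the second step the weight is analytic enough for the microlocal method of \cite{BQ,FSU} to apply, although the potentials are merely smooth. Hence a nonzero $q$ forces $V$ to be microlocally analytic almost everywhere over $O$. To our knowledge, this use of the nonlinearity to overcome the interior problem is new.

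Section~\ref{sec:direct} treats the random model and the direct problem. Section~\ref{sec:asym} contains the high-frequency analysis. The recovery results are proved in Section~\ref{sec:rec}.

\section{The direct problem}\label{sec:direct}

We write $D=-i\nabla$, $H=-\Delta+V$, $L^2_\sigma=\langle x\rangle^{-\sigma}L^2(\R^3)$ and $B_R=\{|x|<R\}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

\subsection{Samples of the source}

Probability enters the paper only through the next lemma.

\begin{lem}\label{lem:sample}
Let $f$ be as in Definition~\ref{def:migr}, let $\chi\in C_c^\infty(\R^3\setminus0)$ be real and even, and put $c_\chi=(2\pi)^{-3}\int\chi^2|\xi|^{-m}\dd\xi$. Almost surely, for every bounded continuous $\varphi$,
\begin{equation}\label{eq:lln}
\lim_{j\to\infty}2^{j(m-3)}\int\varphi\,|\chi(2^{-j}D)f|^2\dd x=c_\chi\int\varphi\mu\dd x .
\end{equation}
Moreover, almost surely $f\in H^s$ for all $s<(m-3)/2$, and
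\begin{equation}\label{eq:WFf}
\WF(f)\supset O\times(\R^3\setminus0).
\end{equation}
\end{lem}

\begin{proof}
Put $K=2^j$. Since $\|\chi(D/K)\E f\|_{L^2}=O(K^{-\infty})$, we may assume $\E f=0$. Then $f_K=\chi(D/K)f$ is a centred Gaussian vector in the real space $L^2$, with covariance $C_K=\chi(D/K)\mathfrak C_f\chi(D/K)$.

Let $\varphi\in C_c^\infty$ be real, or $\varphi=1$. The symbol of $\mathfrak C_f$ is compactly supported in $x$. Hence $K^m\varphi C_K$ is a semiclassical pseudodifferential operator with parameter $1/K$, whose symbol is $\varphi\mu\chi^2|\xi|^{-m}+O(K^{-1})$ in $\mathscr S(\R^6)$; see \cite[Chapter 4]{Zw}. It follows that $\|C_K\|=O(K^{-m})$ and
\[
\E\int\varphi f_K^2\dd x=\tr(\varphi C_K)=K^{3-m}\Big(c_\chi\int\varphi\mu\dd x+O(K^{-1})\Big).
\]
The variance of $\int\varphi f_K^2\dd x$ is
\[
2\tr(\varphi C_K\varphi C_K)\le2\|\varphi\|_{L^\infty}^2\|C_K\|\tr C_K=O(K^{3-2m}).
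\]
After multiplication by $K^{2(m-3)}$ this is $O(2^{-3j})$. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{eq:lln} for this $\varphi$. Apply this to $\varphi=1$ and to a countable family in $C_c^\infty$ which is dense in $C_0(\R^3)$. The positive measures $K^{m-3}f_K^2\dd x$ then converge vaguely, and their total masses converge to that of the limit. This gives \eqref{eq:lln} for all bounded continuous $\varphi$.

Taking $\varphi=1$ and $\chi=1$ on $\{1\le|\xi|\le2\}$ gives the Sobolev regularity. Finally, fix a sample for which \eqref{eq:lln} holds for a countable family of nonzero $\chi$, with supports in arbitrarily small neighbourhoods of every pair $\pm\xi_0\in\Sph$. Suppose $(x_0,\xi_0)\notin\WF(f)$ with $x_0\in O$. As $f$ is real, also $(x_0,-\xi_0)\notin\WF(f)$. So $\int\varphi f_K^2\dd x=O(K^{-\infty})$ for some $\chi$ of the family and some $\varphi\ge0$ with $\varphi(x_0)>0$. This contradicts \eqref{eq:lln}.
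\end{proof}

\subsection{The solution and its far-field pattern}

Let $V$ be short-range and fix $1/2<\sigma\le\rho/2$. We use the following standard facts \cite{Ag,Ya}. The operator $H$ has no positive eigenvalues and no singular continuous spectrum. For $k>0$, the outgoing resolvent $\Rk=(H-k^2-i0)^{-1}$ is bounded from $L^2_\sigma$ to $\langle x\rangle^{\sigma}H^2$. For $k\ge1$,
\begin{equation}\label{eq:lap}
\|\Rk h\|_{L^2_{-\sigma}}\le Ck^{-1}\|h\|_{L^2_\sigma},\qquad
\|\F h\|_{L^2(\{|\xi|=k\})}\le C\|h\|_{L^2_\sigma}.
\end{equation}
By transposition, $\Rk$ maps compactly supported elements of $H^{-2}$ into $L^2_{-\sigma}$.

The solution of \eqref{eq:main} is $u=\Rk f$. By Lemma~\ref{lem:sample} it exists almost surely if $m>-1$. It is the free outgoing wave generated by $f-Vu$, so its far-field pattern is the element of $L^2(\Sph)$ given by
\begin{equation}\label{eq:ff}
4\pi u^\infty(\hat x,k)=\F_Vf(k\hat x),\qquad
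\F_Vh(\xi):=\F\big(h-V\mathcal R_{|\xi|}h\big)(\xi).
\end{equation}
The map $\F_V$ is the distorted Fourier transform. For compactly supported $h\in L^2$,
\begin{equation}\label{eq:dft}
\|\F_Vh\|_{L^2}=(2\pi)^{3/2}\|P_{\mathrm{ac}}h\|_{L^2},\qquad
\F_V(Hh)=|\xi|^2\F_Vh,
\end{equation}
where $P_{\mathrm{ac}}$ projects onto the absolutely continuous subspace of $H$.

If $V\in C_c^\infty$, then $H$ has finitely many eigenvalues, and $\Rk\colon C_c^\infty\to C^\infty$ continues meromorphically to $k\in\C$, without poles on $\R\setminus0$ \cite[Chapter 3]{DZ}. The formula $\langle\Rk h,\varphi\rangle=\langle h,\Rk\varphi\rangle$ defines $\Rk h$ for all $h\in\mathcal E'$. Then \eqref{eq:ff} and the second identity in \eqref{eq:dft} hold on $\mathcal E'$, and $u^\infty$ is real analytic on $\Sph\times\R_+$.

\begin{lem}\label{lem:inj}
If $V,h\in C_c^\infty$ and $\F_Vh=0$, then $h=0$.
\end{lem}

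\begin{proof}
By \eqref{eq:dft}, $h$ is a finite sum of eigenfunctions of $H$ with distinct eigenvalues. Each summand has the form $p(H)h$ with $p$ a polynomial. It therefore has compact support, and vanishes by unique continuation.
\end{proof}

\section{High-frequency asymptotics}\label{sec:asym}

\subsection{The leading-order term}

We first show that, to leading order, the potential does not affect the data. Put $\mathcal D=\F_V-\F$, and let $\|\cdot\|_K$ be the $L^2$ norm on $\{K\le|\xi|\le2K\}$, $K\ge1$.

\begin{lem}\label{lem:lead}
Under any of the hypotheses of Theorem~\ref{thm:mu}, put $s_0=(m-3)/2$. There are $s<s_0<t$ such that $\|\mathcal Dh\|_K=O(K^{-t})$ for every $h\in H^s$ supported in $\overline{D_f}$.
\end{lem}

\begin{proof}
The three cases correspond to $|s_0|<2$, to $-2<s_0<2+r$, and to $s_0\in\R$. If the assertion holds for one $s<s_0$, it holds for all larger $s<s_0$. By \eqref{eq:dft},
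\begin{equation}\label{eq:step}
|\xi|^2\mathcal Dh=\mathcal D(Hh)+\F(Vh).
\end{equation}
Let $h_1$ be the convolution of $h$ with the Newton kernel, cut off smoothly away from the origin. Then $h_1$ has compact support and two more derivatives than $h$, and
\begin{equation}\label{eq:par}
h=Hh_1+h_2,\qquad h_2=(h+\Delta h_1)-Vh_1,
\end{equation}
where $h\mapsto h+\Delta h_1$ is smoothing.

Let $h$ be supported in any fixed compact set. By \eqref{eq:lap}, the norm of $\mathcal Dh$ in $L^2(\{|\xi|=k\})$ is at most $Ck^{-1}\|h\|_{L^2}$. Thus $\|\mathcal Dh\|_K\le CK^{-1/2}\|h\|_{L^2}$. By \eqref{eq:dft} and \eqref{eq:par}, we also have $\|\mathcal Dh\|_K\le CK^{\mp2}\|h\|_{H^{\pm2}}$. Interpolation, applied to $\mathcal D$ composed with a cutoff, gives
\[
\|\mathcal Dh\|_K\le CK^{-s-(2-|s|)/4}\|h\|_{H^s},\qquad |s|\le2 .
\]
This proves the assertion for $|s_0|<2$.

Let $2\le s_0<2+r$, and assume the assertion for $s_0-2$, with exponents $s'<s_0-2<t'$ and $s'$ close to $s_0-2$. If $h\in H^{s'+2}$, then $Hh\in H^{s'}$ and $Vh\in H^{\tau}$, where $\tau=\min(r,s'+2)>s_0-2$. By \eqref{eq:step}, $\|\mathcal Dh\|_K=O(K^{-2-\min(t',\tau)})$. This is the assertion for $s_0$, and induction completes case (2). It also gives case (3) for $s_0>-2$, with arbitrary compact supports.

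Finally, let $V\in C_c^\infty$ and $s_0\le-2$. Assume the assertion for $s_0+2$ and arbitrary compact supports, with exponents $s_0<s'<s_0+2<t'$. If $h\in H^{s'-2}$, then $h_1$, $h_2$ and $Vh_1$ belong to $H^{s'}$. By \eqref{eq:step} and \eqref{eq:par},
\[
\mathcal Dh=|\xi|^2\mathcal Dh_1-\F(Vh_1)+\mathcal Dh_2 .
\]
Hence $\|\mathcal Dh\|_K=O(K^{-\min(t'-2,s')})$, and induction applies again.
\end{proof}

\subsection{The higher-order terms}

In this subsection $V_1,V_2\in C_c^\infty$ and $f_1,f_2\in\mathcal E'$, and all four are supported in $B_R$. For a smooth $G(x,\theta)$ on $\R^3\times\Sph$ vanishing when $x\cdot\theta\le-R$, put
\[
IG(x,\theta)=\int_0^\infty G(x-s\theta,\theta)\dd s .
\]
Then $IG$ also vanishes there, $\theta\cdot\nabla IG=G$, and $I$ commutes with $\nabla=\nabla_x$. For $V=V_j$ define $\phi_l=\phi_l^{(j)}$ by
\begin{equation}\label{eq:rec}
\phi_1=IV,\qquad
\phi_{l+1}=-I\Big(\Delta\phi_l+\sum_{a+b=l,\ a,b\ge1}\nabla\phi_a\cdot\nabla\phi_b\Big).
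\end{equation}
The formal series $\phi=\sum_{l\ge1}(2ik)^{-l}\phi_l$ solves $2ik\,\theta\cdot\nabla\phi+\Delta\phi+\nabla\phi\cdot\nabla\phi=V$. Equivalently, $(H-k^2)e^{ik\theta\cdot x+\phi}=0$. The first terms are
\begin{equation}\label{eq:phi}
\phi_1=IV,\qquad \phi_2=-I^2\Delta V,\qquad \phi_3=I^3\Delta^2V-I\big(|I\nabla V|^2\big).
\end{equation}

\begin{prop}\label{prop:symbols}
Suppose that $(f_1,V_1)$ and $(f_2,V_2)$ have the same far-field pattern on a nonempty open subset of $\Sph\times\R_+$.
\begin{enumerate}
\item If $V_1=V_2$, then $f_1=f_2$.
\item If $U$ is open and $\WF(f_1)\supset U\times(\R^3\setminus0)$, then
\begin{equation}\label{eq:phieq}
\phi_l^{(1)}(y+3R\theta,\theta)=\phi_l^{(2)}(y+3R\theta,\theta)
\qquad(l\ge1,\ y\in U,\ \theta\in\Sph).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo $C^\infty$, and $H_j=-\Delta+V_j$.

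\emph{Step 1: passage to the time domain.} By analyticity the far-field patterns agree everywhere. By Rellich's lemma, $\Rk^{(1)}f_1=\Rk^{(2)}f_2$ in $\{|x|>R\}$ for all $k>0$. By meromorphic continuation this also holds for $k=i\lambda$ with $\lambda$ large. Let $w_j$ solve
\[
(\partial_t^2+H_j)w_j=0,\qquad w_j(0)=0,\qquad \partial_tw_j(0)=f_j .
\]
For $\varphi\in C_c^\infty$, the function $\langle w_j(t),\varphi\rangle$ is continuous and exponentially bounded, and its Laplace transform is $\langle\mathcal R^{(j)}_{i\lambda}f_j,\varphi\rangle$. Therefore
\begin{equation}\label{eq:ext}
w_1(t)=w_2(t)\quad\text{in }\{|x|>R\},\qquad t\ge0 .
\end{equation}

\emph{Step 2: a parametrix.} Let $A_j$ be a properly supported classical pseudodifferential operator of order zero, with full symbol
\[
a_j(x,\xi)\sim\exp\Big(\sum_{l\ge1}(2i|\xi|)^{-l}\phi_l^{(j)}(x,\hat\xi)\Big).
\]
If $V_1=V_2$, we take $A_1=A_2$. The symbol of $H_jA_j+A_j\Delta$ is $-2i\xi\cdot\nabla a_j-\Delta a_j+V_ja_j$, which has order $-\infty$ by \eqref{eq:rec}. Since $A_j$ is elliptic, there is $h_j\in\mathcal E'$ with $A_jh_j\equiv f_j$, and $\WF(h_j)=\WF(f_j)$. The difference
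\[
w_j(t)-A_j\frac{\sin(t|D|)}{|D|}h_j
\]
solves a Cauchy problem for $\partial_t^2+H_j$ with smooth right-hand side and smooth initial data, so it is smooth. With $E_\pm=(2i|D|)^{-1}e^{\pm3iR|D|}$ we obtain
\begin{equation}\label{eq:w}
w_j(3R)\equiv A_jE_+h_j-A_jE_-h_j .
\end{equation}
For any $h\in\mathcal E'$, propagation of singularities gives
\begin{equation}\label{eq:prop}
\WF(E_\pm h)=\{(y\mp3R\hat\xi,\xi):(y,\xi)\in\WF(h)\}.
\end{equation}
In particular, $\WF(E_\pm h_j)\subset\{\mp x\cdot\hat\xi>2R\}$.

\emph{Step 3: elimination of the source.} By \eqref{eq:w} and \eqref{eq:prop}, $w_j(3R)$ is smooth in $B_{2R}$. Together with \eqref{eq:ext} this gives $w_1(3R)\equiv w_2(3R)$, that is,
\[
A_1E_+h_1-A_2E_+h_2\equiv A_1E_-h_1-A_2E_-h_2 .
\]
The two sides have disjoint wave front sets, so both are smooth. On $\{x\cdot\hat\xi<-R\}$ all $\phi_l^{(j)}$ vanish, so $A_jE_+h_j\equiv E_+h_j$. Thus $E_+(h_1-h_2)\equiv0$, and $h_1\equiv h_2$ by \eqref{eq:prop}. The right-hand side now gives
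\begin{equation}\label{eq:key}
(A_1-A_2)E_-h_1\equiv0 .
\end{equation}

If $V_1=V_2$, then $f_1-f_2\equiv A_1(h_1-h_2)$ is smooth, and Lemma~\ref{lem:inj} proves (1).

Under the hypothesis of (2), $\WF(E_-h_1)$ contains the open conic set
\[
\Sigma=\{(y+3R\hat\xi,\xi):y\in U,\ \xi\ne0\}.
\]
Suppose that some homogeneous term of $a_1-a_2$ does not vanish identically on $\Sigma$, and take the one of highest degree. Near a point of $\Sigma$ where it is nonzero, $A_1-A_2$ is microlocally elliptic of that degree. This contradicts \eqref{eq:key}. So all the terms vanish on $\Sigma$, and taking formal logarithms gives \eqref{eq:phieq}.
\end{proof}

We shall use only $l=1$ and $l=3$. Let $U$ be an open ball, and consider the open set
\[
\mathcal L=\{(x,v)\in\R^3\times(\R^3\setminus0):(x+\R v)\cap U\ne\emptyset\}.
\]
For $q\in C_c^\infty$ and $v\ne0$, define $Xq(x,v)=\int_\R q(x+sv)\dd s$ and
\[
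P(x,v)=\int_0^\infty q(x+sv)\dd s,\qquad
Q(x,v)=\nabla_vP(x,v)=\int_0^\infty s\,\nabla q(x+sv)\dd s .
\]
The vector $Q$ is positively homogeneous of degree $-2$ in $v$.

\begin{prop}\label{prop:ident}
Assume \eqref{eq:phieq}, and put $q=V_1-V_2$, $W=V_1+V_2$. Then $Xq=0$ and $Q(x,-v)=Q(x,v)$ on $\mathcal L$. Moreover, for $y\in U$ and $\theta\in\Sph$,
\begin{align}
\int_\R(I\nabla q\cdot I\nabla W)(y+s\theta,\theta)\dd s&=0,\label{eq:quad1}\\
\int_\R Q(y+s\theta,\theta)\cdot\nabla W(y+s\theta)\dd s&=0.\label{eq:quad2}
\end{align}
\end{prop}

\begin{proof}
For a function $G(x)$ supported in $B_R$ we have
\[
I^{l+1}G(x,\theta)=\frac1{l!}\int_0^\infty s^lG(x-s\theta)\dd s,
\]
and the integral may be extended to $\R$ when $x\cdot\theta\ge R$. So \eqref{eq:phieq} for $l=1$ says that $Xq=0$ on $\mathcal L$. Differentiating in $x$ and $v$, we get
\[
\int_\R s^l\,\partial^\alpha q(x+sv)\dd s=0\qquad\big((x,v)\in\mathcal L,\ 0\le l\le|\alpha|\big).
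\]
The case $l=|\alpha|=1$ is the evenness of $Q$. It also follows that $I\nabla q$, $I^2\nabla q$ and $I^3\Delta^2q$ vanish at $(y+s\theta,\theta)$ for $s\ge3R$.

Since $|I\nabla V_1|^2-|I\nabla V_2|^2=I\nabla q\cdot I\nabla W$, formulas \eqref{eq:phi} and \eqref{eq:phieq} for $l=3$ now give \eqref{eq:quad1}. Along the line, $I\nabla q$ is the derivative of the compactly supported function $I^2\nabla q=Q(\cdot,-\theta)=Q(\cdot,\theta)$, and $I\nabla W$ has derivative $\nabla W$. Integration by parts gives \eqref{eq:quad2}.
\end{proof}

\section{Recovery of the potential and the source}\label{sec:rec}

\subsection{The uniqueness results}

Theorem~\ref{thm:main} rests on a deterministic statement, which applies to any source that is singular in all directions on a ball.

\begin{thm}\label{thm:det}
Let $V_1,V_2\in C_c^\infty$ and $f_1,f_2\in\mathcal E'$, and let $U$ be an open ball with $\WF(f_1)\supset U\times(\R^3\setminus0)$. Suppose that $(f_1,V_1)$ and $(f_2,V_2)$ have the same far-field pattern on a nonempty open subset of $\Sph\times\R_+$. Then either $(f_1,V_1)=(f_2,V_2)$, or all of the following hold:
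\begin{enumerate}
\item $V_1-V_2$ is real analytic in $U$, and is not constant on any nonempty open subset of $U$;
\item every line that meets $U$ meets $\supp V_1$;
\item over $U$, the set $\WF_A(V_1)$ is contained in the zero set of a real analytic function on $U\times(\R^3\setminus0)$ which is not identically zero.
\end{enumerate}
\end{thm}

We prove this in Section~\ref{sec:proofdet}, after deducing the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega_0$ be an event of probability one on which $\supp f\subset D_f$ and \eqref{eq:WFf} holds. Apply Theorem~\ref{thm:det} to $(f(\cdot,\omega),V)$ and $(\widetilde f,\widetilde V)$, with a ball $U\subset O$ chosen as follows. Under (A), let $U$ meet the given line; then (2) fails. Under (B), cover $O$ by countably many balls contained in $O$, and choose one over which $\WF_A(V)$ has positive measure. Then (3) fails, because the zero set of a nontrivial real analytic function on a connected open set has measure zero.
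\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\mathcal G=\{V\in\mathcal X:\WF_A(V)\supset B\times(\R^3\setminus0)\}$. If $V\in\mathcal G$ and $O$ meets $B$, then (B) holds. If $O$ does not meet $B$, it contains a point outside $\overline B$, and (A) holds. It remains to show that $\mathcal X\setminus\mathcal G$ is meagre.

A point of $\R^3\times(\R^3\setminus0)$ lies outside $\WF_A(V)$ if and only if, for some $j\in\mathbb N$,
\begin{equation}\label{eq:fbi}
\Big|\int e^{-i\lambda y\cdot\xi-\lambda|x-y|^2/2}V(y)\dd y\Big|\le je^{-\lambda/j}\qquad(\lambda\ge1)
\end{equation}
for all $(x,\xi)$ near that point \cite[\S6]{Sj}. For a closed ball $N\subset B\times(\R^3\setminus0)$ with rational centre and radius, let $\mathcal X_{N,j}$ be the closed set of those $V\in\mathcal X$ that satisfy \eqref{eq:fbi} on $N$. These countably many sets cover $\mathcal X\setminus\mathcal G$.

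The union $\bigcup_j\mathcal X_{N,j}$ is a linear subspace of $\mathcal X$. Let $(x_0,\xi_0)$ be the centre of $N$. Take $V\in\mathcal X$ whose support is a small ball with $x_0$ on its boundary and with normal $\xi_0$ there. Then $(x_0,\xi_0)\in\WF_A(V)$ by \cite[Theorem 8.5.6]{Ho}, so the subspace is proper. Hence each $\mathcal X_{N,j}$ has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Put $b_j=\chi(2^{-j}\cdot)\F f$. By Lemmas~\ref{lem:sample} and \ref{lem:lead} and by \eqref{eq:ff}, almost surely
\[
\|b_j\|_{L^2}=O(2^{j(3-m)/2}),\qquad \|g_j-b_j\|_{L^2}=o(2^{j(3-m)/2}).
\]
So we may replace $g_j$ by $b_j$ in \eqref{eq:formula}. By Plancherel's theorem,
\[
\int\overline{b_j(\xi)}\,b_j(\xi+\eta)\dd\xi=(2\pi)^3\int e^{-ix\cdot\eta}|\chi(2^{-j}D)f|^2\dd x .
\]
Now \eqref{eq:lln} gives \eqref{eq:formula} for all $\eta$ at once. The case $\eta=0$ gives the formula for $m$.
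\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}\label{sec:proofdet}

We begin with the analyticity of solutions of the interior problem. Part (1) of the next lemma is essentially known \cite{CNDK,IM}. In part (2) the point $x$ may lie outside $U$, where $q$ need not be analytic.

\begin{lem}\label{lem:anal}
Let $q\in C_c^\infty(\R^3)$ satisfy $Xq=0$ on $\mathcal L$.
\begin{enumerate}
\item The function $q$ is real analytic in $U$. If it is constant on a nonempty open subset of $U$, then $q=0$ on $\R^3$.
\item Let $(x_0,v_0)\in\mathcal L$. There are neighbourhoods $N\subset\R^3$ of $x_0$ and $N'\subset\C^3$ of $v_0$ such that $Q$ extends to a continuous function on $N\times N'$ which is holomorphic in $v$.
\item The function $Q$ is real analytic on $U\times(\R^3\setminus0)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\R^3$ and $y\in\R^3\setminus0$, define
\[
F(x+iy)=\frac1{\pi i}\int_\R\frac{q(x+sy)}{s-i}\dd s .
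\]
Since $1+is=i(s-i)$, we have
\[
(\partial_{x_j}+i\partial_{y_j})F=\frac1{\pi i}\int_\R\frac{(1+is)\,\partial_jq(x+sy)}{s-i}\dd s=\frac1\pi\,\partial_{x_j}Xq(x,y).
\]
So $F$ is holomorphic on the open set $\mathcal T=\{x+iy:(x,y)\in\mathcal L\}$. For real $x$ and $v\neq0$, a change of variables gives
\begin{equation}\label{eq:cauchy}
\pm F(x+\lambda v)=\frac1{\pi i}\int_\R\frac{q(x+sv)}{s-\lambda}\dd s,\qquad\pm\im\lambda>0 .
\end{equation}
For $|v|=1$, the functions $s\mapsto q(x+sv)$ are uniformly bounded in $C^1$ and are supported in intervals of bounded length. Hence $F$ is bounded, and $F(x+iy)\to0$ as $|y|\to\infty$. By the Plemelj formula, uniformly in $x\in\R^3$ and $\theta\in\Sph$,
\begin{equation}\label{eq:plemelj}
\lim_{\epsilon\downarrow0}F(x+i\epsilon\theta)=q(x)+\kappa(x,\theta),\qquad
\kappa(x,v):=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\R q(x+sv)\frac{\mathrm ds}s .
\end{equation}
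The function $\kappa$ is odd in $v$, and $\nabla_v\kappa=(\pi i)^{-1}\nabla_xXq=0$ on $\mathcal L$.

\emph{Proof of \textup{(1)}.} The set $\mathcal T$ contains $U+i(\R^3\setminus0)$. As $F$ is bounded, cutting off the region $|y|<\epsilon$ produces an error $O(\epsilon^2)$ in the weak form of the Cauchy--Riemann equations. Therefore $F$ extends holomorphically to $U+i\R^3$. Averaging \eqref{eq:plemelj} over $\pm\theta$ shows that $F=q$ on $U$, so $q$ is analytic there.

If $q$ is constant on an open subset of $U$, then $F$ is constant on $U+i\R^3$. The constant is zero by the decay of $F$. Let $x\in U$ and $v\ne0$. The Cauchy integral \eqref{eq:cauchy} vanishes for $\re\lambda$ small, and hence in both half-planes. Its jump across the real axis is $2q(x+\lambda v)$. So $q$ vanishes on all lines through $U$, and these cover $\R^3$.

\emph{Proof of \textup{(2)} and \textup{(3)}.} By Cauchy's formula for derivatives, it suffices to treat $P$ in place of $Q$. Choose $L>0$ with $x_0+sv_0\notin\supp q$ for all $s\ge L$, and put $x_1=x_0+Lv_0$. Take a ball $N_1$ about $x_1$, disjoint from $\supp q$, and an open convex cone $\mathcal C\ni v_0$, such that $N_1\times\mathcal C\subset\mathcal L$. On $N_1\times\mathcal C$ the function $\kappa$ does not depend on $v$. By \eqref{eq:plemelj}, the holomorphic functions $F$ on $N_1+i\mathcal C$ and $-F$ on $N_1-i\mathcal C$ have the same continuous boundary values on $N_1$. By the edge-of-the-wedge theorem \cite{Ru}, they have a common holomorphic extension $G$ to a complex neighbourhood of $x_1$.

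Let $\gamma$ be the clockwise boundary of the rectangle $\{0\le\re\lambda\le L,\ |\im\lambda|\le1\}$. On a short fixed arc of $\gamma$ about $\lambda=L$, put $\Psi(x,v,\lambda)=G(x+\lambda v)$. On the rest of $\gamma$, put $\Psi(x,v,\lambda)=\pm F(x+\lambda v)$ for $\pm\im\lambda>0$. For real $(x,v)$ near $(x_0,v_0)$, the function $\Psi$ is the Cauchy integral in \eqref{eq:cauchy}. Applying Cauchy's theorem to the upper and lower halves of the rectangle, we get
\begin{equation}\label{eq:contour}
\frac12\int_\gamma\Psi(x,v,\lambda)\dd\lambda=\int_0^Lq(x+sv)\dd s=P(x,v).
\end{equation}

Now let $x$ be real and close to $x_0$, and let $v$ be complex and close to $v_0$. On the short arc, $x+\lambda v$ stays in the domain of $G$. On the left side of the rectangle, where $\lambda=it$ with $0<|t|\le1$,
\[
x+itv=(x-t\im v)+it\re v\in\mathcal T,
\]
because $(x-t\im v,\re v)$ is close to $(x_0,v_0)\in\mathcal L$. On the remaining part of $\gamma$, the points $x_0+\lambda v_0$ lie in a compact subset of $\mathcal T$, so again $x+\lambda v\in\mathcal T$. Since $F$ is bounded, the left-hand side of \eqref{eq:contour} is continuous in $(x,v)$ and holomorphic in $v$. This proves (2).

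If $x_0\in U$, then $F$ is holomorphic near the whole segment $x_0+i[-1,1]v_0$. So $x$ may be taken complex as well, which proves (3).
\end{proof}

We also need the microlocal elliptic regularity theorem for analytic pseudodifferential operators \cite[Chapter V, \S\S3--4]{Tr}, in the following special case. Let $b(y,\xi)$ be a real analytic vector-valued function on $U\times(\R^3\setminus0)$, positively homogeneous of degree $-1$ in $\xi$. For $g\in C_c^\infty(U)$, put
\begin{equation}\label{eq:T}
Tg(x)=(2\pi)^{-3}\iint e^{i(x-y)\cdot\xi}\,b(y,\xi)\cdot\nabla g(y)\dd y\dd\xi .
\end{equation}
The region $|\xi|\le1$ contributes an entire function of $x$, and $T$ is a classical analytic pseudodifferential operator with principal symbol $ib(x,\xi)\cdot\xi$. The theorem states that, over $U$,
\begin{equation}\label{eq:ell}
\WF_A(g)\subset\WF_A(Tg)\cup\{(x,\xi):b(x,\xi)\cdot\xi=0\}.
\end{equation}

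\begin{proof}[Proof of Theorem~\ref{thm:det}]
If $V_1=V_2$, then $f_1=f_2$ by Proposition~\ref{prop:symbols}(1). So let $q=V_1-V_2\ne0$ and $W=V_1+V_2$. Propositions~\ref{prop:symbols}(2) and \ref{prop:ident} apply, and Lemma~\ref{lem:anal}(1) gives assertion (1).

Suppose that a line meets $U$ and misses $\supp V_1$. Then so do all nearby lines. On these lines $\nabla W=-\nabla q$, so \eqref{eq:quad1} reads $\int|I\nabla q|^2\dd s=0$. Hence $q=\theta\cdot I\nabla q=0$ on them. They cover a nonempty open subset of $U$, which contradicts (1). This proves (2).

For (3), define
\[
S(y,\xi)=\int_{\Sph\cap\xi^\perp}\big(Q(y,\theta)\cdot\xi\big)^2\dd\theta,\qquad y\in U,\ \xi\ne0,
\]
where $\mathrm d\theta$ is arc length on the great circle. The plane $\xi^\perp$ locally has an orthonormal basis depending analytically on $\xi$. So $S$ is real analytic by Lemma~\ref{lem:anal}(3).

We claim that $S\not\equiv0$. Otherwise $Q(y,\theta)\cdot\xi=0$ whenever $y\in U$ and $\theta\perp\xi$. Two integrations by parts give $(\theta\cdot\nabla_y)^2Q(y,\theta)=\nabla q(y)$. So $\xi\cdot\nabla q=0$ in $U$ for every $\xi$, which contradicts (1).

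It remains to show that $(x_0,\xi_0)\notin\WF_A(V_1)$ whenever $x_0\in U$ and $S(x_0,\xi_0)\ne0$. The function $Y(\theta)=Q(x_0,\theta)\cdot\xi_0$ is even and real analytic on $\Sph$. Put
\[
M(y,v)=Y(v/|v|)\,Q(y,v).
\]
On $\mathcal L$, this vector is even and homogeneous of degree $-2$ in $v$. For $x\in U$, multiply \eqref{eq:quad2} for the line $x+\R\theta$ by $Y(\theta)$, and integrate over $\Sph$. In the variable $y=x+s\theta$ we obtain
\begin{equation}\label{eq:back}
\int_{\R^3}M(y,y-x)\cdot\nabla W(y)\dd y=0,\qquad x\in U .
\end{equation}

Choose $\beta\in C_c^\infty(U)$ with $\beta=1$ near $x_0$, and split $W=\beta W+(1-\beta)W$ in \eqref{eq:back}. For every $y$ in the compact set $\supp((1-\beta)W)$, we have $(y,y-x_0)\in\mathcal L$. By Lemma~\ref{lem:anal}(2), the function $x\mapsto M(y,y-x)$ extends holomorphically to a complex neighbourhood of $x_0$, locally uniformly in $y$. A finite partition of unity in $y$ shows that the contribution of $(1-\beta)W$ to \eqref{eq:back} is analytic near $x_0$. Therefore the contribution of $\beta W$ is analytic near $x_0$ as well.

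This last contribution is $T(\beta W)$, where $T$ is given by \eqref{eq:T} and $b(y,\cdot)$ is the Fourier transform of $M(y,\cdot)$. As $M(y,\cdot)$ is even and homogeneous of degree $-2$,
\[
b(y,\xi)=\frac{\pi}{|\xi|}\int_{\Sph\cap\xi^\perp}Y(\theta)\,Q(y,\theta)\dd\theta .
\]
By Lemma~\ref{lem:anal}(3), $b$ is real analytic on $U\times(\R^3\setminus0)$. By the choice of $Y$,
\[
b(x_0,\xi_0)\cdot\xi_0=\pi|\xi_0|^{-1}S(x_0,\xi_0)\ne0 .
\]
Now \eqref{eq:ell} gives $(x_0,\xi_0)\notin\WF_A(W)$. Since $2V_1=W+q$ and $q$ is analytic in $U$, we conclude that $(x_0,\xi_0)\notin\WF_A(V_1)$. This proves (3).
\end{proof}

\end{document}
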